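# Analytical stripe solution for the Hubbard model at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartree–Fock equations of the doped Hubbard model are solved with the action of the charge density on the spin order retained. For sufficiently small but finite $U/t$ and $t_\perp/t$, an exact stripe solution is shown to exist on the lattice in any dimension. Up to terms exponentially small in $t/U$, it is given by a convergent series around the elliptic soliton lattice. The first correction to the profile, the second correction to the energy, and the RPA propagators of the soliton lattice are found explicitly.

---

A quasi-one-dimensional conductor doped away from half filling stores the extra carriers in a lattice of solitons [1]. For repulsive interactions the solitons are antiphase walls of a spin-density wave [2]. Arrays of such walls are the mean-field prototype of the stripes seen in cuprates [3], and in two dimensions they have been studied mostly numerically [4]. Matveenko and Mukhin [5] expressed the spin and charge superstructure of the Hubbard chain through elliptic functions. This work was later extended to finite temperature and to models with pairing [6].

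The solution of Ref. [5] belongs to the continuum limit. For charged walls it is self-consistent only to the lowest order in $U/t$, at which the charge follows the spin but does not act back on it. To that order it coincides with the kink crystal of the Gross–Neveu model [7], whose phonon spectrum is now known from the Bethe ansatz [8]. The rigorous lattice results known to us concern half filling or homogeneous phases [9].

In this paper the coupled spin-charge problem is solved beyond the lowest order. We first invert the fluctuation operators of the soliton lattice at all momenta and imaginary frequencies. This gives a convergent expansion in $U/t$, whose first terms we calculate. The coupled solution turns out not to be a finite-gap potential. Finally we restore the lattice and the interchain hopping, and obtain an exact solution of the original Hartree–Fock equations. The error is thereby reduced from $O(U/t)$ to $O(e^{-{\rm const}\cdot t/U})$.

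Consider the Hubbard model on ${\mathbb Z}^d$ at zero temperature, with repulsion $U$, hopping $t$ along $x$, and hopping $t_\perp$ in the other directions. Let $\Delta_0$ be the Hartree–Fock gap parameter of the half-filled antiferromagnet. We measure energy in units of $\Delta_0$ and length in units of $2t/\Delta_0$ lattice periods, and put

$$a=\Delta_0/2t,\qquad g=U/2t,\qquad \eta=(d-1)t_\perp/t .$$

Then $a$ is the lattice spacing, and the gap equation makes it exponentially small in $1/g$.

An electron of spin $\sigma$ at site ${\bf r}$ feels the potential $V(x)+\sigma(-1)^{\bf r}m(x)$, where the mean of $V$ is absorbed in the chemical potential $\mu$. The two spin Hamiltonians together are unitarily equivalent to

$$h=\varepsilon\,\sigma_2+m\,\sigma_1+V,\qquad \varepsilon=-(\cos ap+\eta c_\perp)/a, \tag{1}$$

where $\sigma_i$ are Pauli matrices and $c_\perp$ is the mean cosine of the transverse momentum components. The Hartree–Fock solutions are the stationary points of

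$$\Omega=\frac{\langle m^2-V^2\rangle}{2g}+\frac12{\rm Tr}\,\min(h-\mu,0). \tag{2}$$

Brackets denote the average over $x$, and the trace is per unit length and per chain. We take electron doping. The particle-hole transformation, which reverses $V$, gives the hole-doped solution.

Let $h_{AF}$ correspond to $m=1$, $V=0$. Put $W=(m-1)\sigma_1+V-\mu$ and $Q=(h_{AF}-i\omega)^{-1}W$. We use $|E|=\pi^{-1}\int\ln|E-i\omega|\,d\omega+{\rm const}$ and separate the terms of first and second order in $W$. Those linear in $m-1$ cancel by the gap equation. Apart from a constant and a term linear in $\mu$, one has exactly

$$\Omega=\tfrac12\langle(m-1)\Gamma_{AF}(m-1)\rangle-\tfrac12\langle V\chi_{AF}V\rangle-\frac{\langle V^2\rangle}{2g}+R, \tag{3}$$

$$R=-\frac12\int\frac{d\omega}{2\pi}\,{\rm Re\,Tr}\left[\ln(1+Q)-Q+\tfrac12Q^2\right]. \tag{4}$$

With ${\cal E}=\sqrt{1+\varepsilon^2}$, and primes here referring to momentum $p+q$, the kernels are the transverse averages of

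$$\Gamma_{AF}(q)=\frac12\int\frac{dp}{2\pi}\frac{(\varepsilon-\varepsilon')^2+4}{2{\cal EE}'({\cal E}+{\cal E}')},\qquad 
\chi_{AF}(q)=\frac12\int\frac{dp}{2\pi}\frac{{\cal EE}'-\varepsilon\varepsilon'-1}{{\cal EE}'({\cal E}+{\cal E}')}. \tag{5}$$

The dispersion $\varepsilon$ has two zeros, with slopes $\pm v$, where $v=\sqrt{1-\eta^2c_\perp^2}$. The *continuum functional* is defined by replacing $\varepsilon$ with $vp$ and dropping the prefactors $1/2$ in Eqs. (4) and (5). It needs no cutoff, and $g$ is a free parameter in it.

For $\eta=0$ the continuum operator is $h=J\partial_x+m\sigma_1+V$ with $J=-i\sigma_2$. Its resolvent at nearly coincident points is $G(x,x';z)=\hat G(x;z)-\frac12J\,{\rm sgn}(x-x')$. The stationarity conditions become

$$\frac{\ln2\Lambda}{\pi}\,m+s=0,\qquad V=g(\rho-\langle\rho\rangle), \tag{6}$$

$$s=-\int_{-\Lambda}^{\Lambda}\frac{d\omega}{2\pi}{\rm tr}\,\sigma_1\hat G,\qquad 
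\rho=\frac{\mu-V}{\pi}-\int_{-\Lambda}^{\Lambda}\frac{d\omega}{2\pi}{\rm tr}\,\hat G, \tag{7}$$

where $z=\mu+i\omega$ and $\Lambda\to\infty$. The first term of $\rho$ is the usual anomaly. It comes from the term $-\langle(V-\mu)^2\rangle/2\pi$ which appears in $\Omega$ when the frequency integral is done last. These are the self-consistency equations of the model of Ref. [5], whose coupling is $\alpha=g/2$.

We look for stripes with a distance $\ell$ between the walls:

$$m(x+\ell)=m(-x)=-m(x),\qquad V(x+\ell)=V(-x)=V(x),\qquad\langle V\rangle=0 . \tag{8}$$

Distances between fields are measured in the norm $\|f\|=\langle|f|^2\rangle^{1/2}$. Fix any compact interval of $\ell>0$. We shall prove that there are $g_0,\eta_0,\kappa>0$ with the following properties.

**(i)** *For $|g|<g_0$ and $\eta<\eta_0$ the continuum equations have a unique solution of the form (8) near the elliptic solution (9) below. It is analytic in $g$ and $\eta^2$.*

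**(ii)** *Let $0<U/2t<g_0$ and $\eta<\eta_0$, and let $N$ be any integer such that $\ell=Na$ lies in the interval. Then the lattice Hartree–Fock equations have exact solutions of the form (8), one with site-centred and one with bond-centred walls. They have a gap at the Fermi level and doping exactly $1/N$. Their fields and energies differ from those of (i) by $O(e^{-\kappa t/U})$.*

Let us recall the solution at $g=\eta=0$ [1,2,5,7]. Consider the family $m=\sqrt{ck}\,{\rm sn}(\sqrt{c/k}\,x,k)$. It obeys $m'^2=m^4-2\beta m^2+c^2$ with $2\beta=c(k+1/k)$. The self-consistent member will be $c=1$:

$$m_0=\sqrt k\,{\rm sn}(x/\sqrt k,k),\qquad\ell=2\sqrt k\,{\bf K}(k). \tag{9}$$

For two solutions $\psi,\phi$ of the Dirac equation define

$$r=\psi^T\phi,\qquad b=\psi^T\sigma_1\phi,\qquad u=\psi^T\sigma_3\phi .$$

If both have energy $E$, then

$$r'=-2mu,\qquad b'=-2Eu,\qquad u'=2Eb-2mr. \tag{10}$$

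The components of $\hat G$ solve the same system, and $\det\hat G=-1/4$. Hence

$$\hat G=\frac{L(z)}{2Y(z)},\qquad L=m^2+2z^2-\beta+2zm\sigma_1-m'\sigma_3 . \tag{11}$$

Here $Y=-iy$ for ${\rm Im}\,z>0$, with $y^2=(2z^2-\beta)^2-c^2$ and $y\sim2z^2$ at infinity. The only gaps are $E_-<|E|<E_+$, where $2E_\pm^2=\beta\pm c$. We put $\mu$ in the upper one, which corresponds to one carrier per wall. The quasimomentum obeys $p'(z)=(M+2z^2-\beta)/y$ with $M=\langle m^2\rangle$, and $p(E_\pm)=\pi/2\ell$.

Write ${\cal I}[f]=\int(d\omega/2\pi)f(z)/Y(z)$. The substitution $w=2z^2-\beta$ gives $2{\cal I}[z]=\pi^{-1}\ln(2\Lambda/\sqrt c)$. Therefore

$$\frac{\ln2\Lambda}{\pi}m+s=\frac{\ln c}{2\pi}\,m,\qquad
\rho-\langle\rho\rangle=-A(m^2-M),\qquad A={\cal I}[1]=\frac{{\bf K}(E_-/E_+)}{2\pi E_+}, \tag{12}$$

and indeed $c=1$.

In the calculations below $m$ stands for $m_0$, and a dot denotes $\partial/\partial\ln c$ at fixed $\ell$, taken at $c=1$. Both $c=4k{\bf K}^2/\ell^2$ and $M=4{\bf K}({\bf K}-{\bf E})/\ell^2$ increase with $k$, so $\dot M>0$. We also put

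$$P=\langle(\rho-\langle\rho\rangle)^2\rangle=A^2\left[(4\beta M-c^2)/3-M^2\right].$$

Next we find the response of this state. Let a perturbation $\delta m\,\sigma_1+m_\perp\sigma_3$ change the local density matrix by $\delta\gamma$. Define

$$\Gamma_\parallel\,\delta m=\pi^{-1}\ln(2\Lambda)\,\delta m+{\rm tr}\,\sigma_1\delta\gamma\quad(m_\perp=0),\qquad
\Gamma_\perp m_\perp=\pi^{-1}\ln(2\Lambda)\,m_\perp+{\rm tr}\,\sigma_3\delta\gamma\quad(\delta m=0).$$

The two spin species are related by conjugation with $J$, and $\sigma_1J=\sigma_3$. Thus $\Gamma_\parallel$ and $\Gamma_\perp$ are the inverse RPA propagators of the longitudinal and transverse staggered fields. At imaginary frequency both have real symmetric kernels.

We use products of eigenfunctions, a standard tool of soliton theory [10]. Static small oscillations of the integrable Peierls chain were treated in Ref. [11]. Let $\psi$ and $\phi$ be Bloch solutions with energies $\lambda$ and $\lambda'$ such that $X=\psi\phi^T$ is bounded. By Eq. (11),

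$$L(\lambda)J\psi=Y_\psi\psi,\qquad L(\lambda')J\phi=Y_\phi\phi ,$$

where $Y_\psi=\pm Y(\lambda)$, with the upper sign for the solution decaying at $+\infty$, and likewise for $\phi$.

Apply the perturbation $[J,X]=u\sigma_1-b\sigma_3$ at frequency $\lambda-\lambda'$, and put $z'=z+\lambda-\lambda'$. The Dirac equation gives, for $x'\ne x$,

$$\partial_{x'}\left\{G(x,x';z')\,JXJ\,G(x',x;z)\right\}=(z-\lambda')\,G(x,x';z')\,[J,X]\,G(x',x;z).$$

The first-order change of the resolvent is therefore determined by the jump at $x'=x$:

$$\delta\hat G=\frac{\hat G(z')JX-XJ\hat G(z)}{z-\lambda'} . \tag{13}$$

Now insert $L(z')=L(\lambda)+2(z'-\lambda)(z'+\lambda+m\sigma_1)$, and the analogous expression for $L(z)$ about $\lambda'$. Integration over $\omega$ yields

$$\delta\gamma=-\frac12\left(Y_\psi{\cal I}\Big[\frac1{z-\lambda}\Big]+Y_\phi{\cal I}\Big[\frac1{z-\lambda'}\Big]\right)X-{\cal I}[z]\,[J,X]-A\left\{(\lambda+m\sigma_1)JX-XJ(\lambda'+m\sigma_1)\right\}. \tag{14}$$

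The pair $(\sigma_3\phi,\sigma_3\psi)$ has energies $(-\lambda',-\lambda)$, the same frequency and the same $u$ and $r$, but opposite $b$ and opposite eigenvalues $Y$. The sum and difference of the two responses separate the channels. The logarithms cancel, and we obtain

$$\Gamma_\parallel u=-Fb,\qquad\Gamma_\perp b=Fu,\qquad
F=\frac12Y_\psi{\cal I}\Big[\frac z{z^2-\lambda^2}\Big]+\frac12Y_\phi{\cal I}\Big[\frac z{z^2-\lambda'^2}\Big]. \tag{15}$$

At frequency $i\nu$, $\nu>0$, take $\lambda=E+i\nu/2$ and $\lambda'=\bar\lambda$ with real $E$. Let $\psi^\pm$ be the solutions at energy $\lambda$ that decay at $\pm\infty$, normalized by $\det(\psi^+,\psi^-)=-i$. Choose $\psi=\psi^+$ and $\phi=\overline{\psi^-}$. Then $u_E$ and $b_E$ are Bloch functions of real momentum $q=2\,{\rm Re}\,p(\lambda)$. In the variable $w$ the integrals in $F$ are elementary:

$$F=\frac{i\theta}{2\pi},\qquad\theta={\rm Re\,arccosh}(2\lambda^2-\beta)>0 . \tag{16}$$

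These functions form a biorthogonal system. Take $E,E'$ with the same Bloch multiplier. The derivative of the periodic function $(\phi_{E'}^\dagger J\psi_E)(\phi_E^TJ\bar\psi_{E'})$ is $(E-E')(\bar u_{E'}b_E-\bar b_{E'}u_E)$. So $\langle\bar u_{E'}b_E\rangle=\langle\bar b_{E'}u_E\rangle$ for $E\neq E'$. Hermiticity of $\Gamma_\parallel$ requires $\theta_E\langle\bar u_{E'}b_E\rangle=-\theta_{E'}\langle\bar b_{E'}u_E\rangle$. Both averages therefore vanish for $E\ne E'$, and $\langle\bar u_Eb_E\rangle$ is imaginary. The normalization gives ${\rm Im}(\bar ub)={\rm Re}(\psi^{+T}\psi^-)={\rm Im\,tr}\,\hat G(\lambda)$, so that

$$\langle\bar u_Eb_E\rangle=i\,{\rm Re}\,p'(\lambda). \tag{17}$$

The system is also complete. The momentum $q(E)$ increases from $-\infty$ to $\infty$. At large $|E|$ the eigenvectors of $LJ$ show that $q=2E+O(1/E)$, and that $u_E$ and $b_E$ equal $e^{iqx}+O(1/E)$ up to constant phases. We apply Bari's theorem [12] at each Bloch multiplier: a sequence which has a biorthogonal sequence, and whose squared distances from an orthonormal basis have a finite sum, is itself a basis. Since $dq=2\,{\rm Re}\,p'\,dE$, the propagators are

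$$\Gamma_\parallel^{-1}(x,x';i\nu)=2\int_{-\infty}^\infty dE\,\frac{u_E(x)\bar u_E(x')}{\theta_E},\qquad
\Gamma_\perp^{-1}(x,x';i\nu)=2\int_{-\infty}^\infty dE\,\frac{b_E(x)\bar b_E(x')}{\theta_E}. \tag{18}$$

Both are positive. Hence the elliptic solution is linearly stable against longitudinal and transverse spin fluctuations of every wavelength.

Equation (15) holds also at real frequencies below the gap. For $\phi=\sigma_3\psi$ one has $b=0$ and thus $\Gamma_\parallel u=0$. This mode has frequency $2\lambda$ and momentum $2p(\lambda)$, in agreement with the phonon of Ref. [8].

For the static problem (8) we need $\nu=0$ and antiperiodic functions. Then $\phi=\psi$, and $E$ is one of the closed-gap energies $E_n>E_+$ defined by

$$2p(E_n)=(2n+1)\pi/\ell,\qquad n\ge1 .$$

Put $C=2E^2-\beta$, so that $\theta={\rm arccosh}\,C$. Multiplying $LJ\psi=-iy\psi$ by $\psi^T$, $\psi^T\sigma_1$, $\psi^T\sigma_3$ and $\psi^TJ$ gives

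$$\begin{aligned}2Emu+m'b&=-iyr,&\qquad(m^2+C)u+m'r&=-iyb,\\2Emr-(m^2+C)b&=-iyu,&2Emb-m'u&=(m^2+C)r.\end{aligned} \tag{19}$$

Together with Eq. (10) and integration by parts, these relations imply

$$\langle mu\rangle=\langle r\rangle=0,\qquad\langle m^2r\rangle=\tfrac43E\langle mb\rangle,\qquad\langle m^3u\rangle=-\tfrac i2y\langle mb\rangle, \tag{20}$$

$$b''=2(m^2-\beta)b+(iy/E)\,b'. \tag{21}$$

Thus $be^{-iyx/2E}$ solves the Lamé equation with one gap and is meromorphic [13].

Our normalization gives $|b|^2=1+4E^2m^2/y^2$ and ${\rm Im}(\bar bb')=2E(m^2+C)/y$. This determines $b'/b$. Let $i\tau=2i\sqrt k\,{\bf K}'$ be the imaginary period of $m$. Integrating $b'/b$ along ${\rm Re}\,x=\ell/2$, we find $b(x+i\tau)=e^{-2\zeta}b(x)$ with

$$\zeta=\int_{\sqrt k}^{1/\sqrt k}\frac{2Ey\,(m^2+C)\,dm}{(y^2+4E^2m^2)\sqrt{2\beta m^2-m^4-1}} . \tag{22}$$

The period rectangle contains one pole, $x_0=i\tau/2$, where $m=(x-x_0)^{-1}+O(x-x_0)$. By Eq. (21), $b=b_*[(x-x_0)^{-1}+iy/2E+\dots]$ there. Continuation of $|b|^2$ to this pole gives $|b_*|=2Ee^{-\zeta}/y$, and we choose $b_*>0$. The residue theorem then yields

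$$\langle mb\rangle=-\frac{\pi}{\ell\sinh\zeta},\qquad
u=-\frac{b'}{2E}=-\frac{\pi}{\ell y}\sum_q\frac{q\,e^{iqx}}{\sinh(q\tau/2-\zeta)}, \tag{23}$$

where $q$ runs over all odd multiples of $\pi/\ell$.

The functions ${\rm Im}\,u_n$ and ${\rm Re}\,b_n$ are odd, while ${\rm Re}\,u_n$ and ${\rm Im}\,b_n$ are even. Equations (15)–(17), and the derivative of Eq. (12), give

$$\Gamma_\parallel\,{\rm Im}\,u_n=-\frac{\theta_n}{2\pi}{\rm Re}\,b_n,\qquad
\Gamma_\parallel\dot m=\frac m{2\pi},\qquad
\Gamma_\perp{\rm Im}\,b_n=\frac{\theta_n}{2\pi}{\rm Re}\,u_n, \tag{24}$$

with $\langle{\rm Re}\,u_n\,{\rm Im}\,b_n\rangle=-\langle{\rm Im}\,u_n\,{\rm Re}\,b_n\rangle=p_n'/2$.

By Eq. (20) and the symmetry of $\Gamma_\parallel$, the system $\{\dot m,{\rm Im}\,u_n\}$ is biorthogonal to $\{m,{\rm Re}\,b_n\}$. By Bari's theorem it is a basis of the odd antiperiodic functions. The quadratic form of $\Gamma_\parallel$ is diagonal in this basis, with positive entries $\dot M/4\pi$ and $\theta_np_n'/4\pi$. So $\Gamma_\parallel$ has no kernel in the class (8).

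We can now prove (i). Decompose $Q$ into Bloch fibres for the period $2\ell$. The squared Hilbert–Schmidt norm on a fibre is at most $2\|W\|^2\sum_p(1+\omega^2+\varepsilon^2)^{-1}$, up to the convention for the matrix norm of $W$. Hence

$$\|Q\|_2\lesssim(1+|\omega|)^{-1/2}\,\|W\|. \tag{25}$$

At $(m,V)=(m_0,0)$ and $\eta=0$ the operator $(1+Q)^{-1}$ is uniformly bounded, because $\mu$ lies in a gap. By Eq. (25) it stays bounded in a small complex ball of fields, and for small complex $\eta^2$. The variation

$$\delta R=-\int\frac{d\omega}{2\pi}{\rm Tr}\left[(1+Q)^{-1}Q^2\,\delta Q\right] \tag{26}$$

has an integrand of order $(1+|\omega|)^{-3/2}\|\delta W\|$. Thus $\nabla R$ is a bounded analytic map of this ball into $L^2$.

The stationarity conditions read

$$m=1-\Gamma_{AF}^{-1}\nabla_mR,\qquad V=g(1+g\chi_{AF})^{-1}\left(\nabla_VR-\langle\nabla_VR\rangle\right). \tag{27}$$

They preserve the class (8), since $\Omega$ is invariant under translations, reflection and $m\to-m$. The kernel $\Gamma_{AF}(q)$ grows as $\ln|q|$, so its inverse is compact.

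At $g=\eta=0$ the linearization of Eq. (27) is triangular, with diagonal blocks $\Gamma_{AF}^{-1}\Gamma_\parallel$ and $1$. The first block is the identity plus a compact operator and has no kernel, so it is invertible. The analytic implicit function theorem gives (i). The constants are uniform on compact intervals of $\ell$ by continuity.

Let us calculate the first terms at $\eta=0$. Write $m=m_0+gm_1+\dots$ and $V=gV_1+\dots$, where $V_1=-A(m_0^2-M)$. Then $\Gamma_\parallel m_1=-S$, where $S$ is the change of $s$ caused by $V_1$. By reciprocity, $\langle fS\rangle=\langle V_1\,\delta\rho\rangle$, where $\delta\rho$ is the density response to $\delta m=f$.

For $f=\dot m$ this gives $\dot P/2$. For $f=u$, the trace of Eq. (14), averaged over the two pairs, gives

$$\delta\rho=iyED\,r-2Amu,\qquad D={\cal I}\Big[\frac1{z^2-E^2}\Big]=\frac1\pi\,{\rm v.p.}\!\int_{E_+}^\infty\frac{dE'}{y(E')(E'^2-E^2)} .$$

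With Eqs. (20) and (23) we get

$$\langle S\,{\rm Im}\,u_n\rangle=\frac{\pi Ay_nB_n}{\ell\sinh\zeta_n},\qquad B_n=A+\tfrac43E_n^2D(E_n).$$

The action of the charge on the spin profile is therefore

$$m_1=-2\pi\frac{\dot P}{\dot M}\,\dot m+\frac{4\pi^3A}{\ell^2}\sum_{n\ge1}\frac{B_n}{\theta_np'_n\sinh\zeta_n}\sum_q\frac{q\sin qx}{\sinh(q\tau/2-\zeta_n)} . \tag{28}$$

The first term only changes the parameters of the elliptic function. The series takes the solution out of the elliptic family.

In fact the coupled solution is not a finite-gap potential. The matrix element of $m_1\sigma_1+V_1$ between the two degenerate Bloch states at $\pm E_n$ is proportional to $\langle V_1r_n\rangle\pm\langle m_1b_n\rangle$. By Eqs. (20) and (23), $\langle V_1r_n\rangle\ne0$. So for every $n$ at least one of these two gaps opens linearly in $g$. The squared gap widths are analytic in $g$, and hence infinitely many gaps are open for all but countably many small $g$.

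Now consider the energy per spin and unit length, without the uniform Hartree term. It has the expansion $e_0+gP/2+g^2e_2+\dots$, where $e_0$ is the known energy of the elliptic solution.

The potential $V_1$ is removed by the rotation $\exp(J\int V_1dx)$, which generates $m_\perp=-2A\vartheta m$. Here $\vartheta$ is the odd function with $\vartheta'=m^2-M$. The rotation leaves the spectrum unchanged, but not the anomaly. The second-order change of the $\sigma_1$ component does not contribute, since $m_0$ is stationary. Therefore

$$e_2=-\frac P{2\pi}+\frac12\langle m_\perp\Gamma_\perp m_\perp\rangle-\frac12\langle S\,\Gamma_\parallel^{-1}S\rangle .$$

Since $m_\perp$ is even, we need one even function in addition to the ${\rm Im}\,b_n$. Near a band edge $E_\pm$, normalize $b=m+(iy/E)w_\pm+O(y^2)$. There $\theta\simeq|y|$, and $y$ has the sign $\pm$. Equations (21) and (15) and the Bloch condition give

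$$w_\pm''-2(m^2-\beta)w_\pm=m',\qquad\Gamma_\perp w_\pm=\mp\frac{m'}{4\pi},\qquad w_\pm(x+\ell)+w_\pm(x)=-\frac\ell2(1\pm M)\,m .$$

The combination $[(1+M)w_--(1-M)w_+]/2M$ is antiperiodic and solves the same differential equation. Up to a multiple of the zero mode $m$, it equals $\xi=(m'-\vartheta m)/2M$. Hence

$$\Gamma_\perp\xi=\frac{m'}{4\pi M},\qquad\langle\xi m'\rangle=\frac{1-M^2}{4M}. \tag{29}$$

As before, $\{\xi,{\rm Im}\,b_n\}$ is a basis, biorthogonal to $\{m',{\rm Re}\,u_n\}$. The projections of $m_\perp$ are $\langle m_\perp m'\rangle=P/A$ and $\langle m_\perp u_n\rangle=-A\langle m^2r_n\rangle$. Collecting the terms, we find

$$e_2=-\frac P{2\pi}+\frac{P^2}{2\pi A^2(1-M^2)}-\frac{\pi\dot P^2}{2\dot M}+\frac{\pi A^2}{\ell^2}\sum_{n\ge1}\frac1{p'_n\sinh^2\zeta_n}\left(\frac{8E_n^2\theta_n}9-\frac{2\pi^2y_n^2B_n^2}{\theta_n}\right). \tag{30}$$

In the limit of low doping, $\ell\to\infty$, the coefficients become elementary. One has $A=1/4$, $B=-1/12$, $\ell P=1/12$ and $\ell(1-M)=2$. Also $E=\sqrt{1+p^2}$, $y=2Ep$, $\theta=2\,{\rm arcsinh}\,p$ and $\zeta=\pi p$, while $\sum_n\to(\ell/\pi)\int_0^\infty dp$. The correction to the kink $\tanh x$ is

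$$m_1=-\frac\pi{24}\frac d{dx}\int_0^\infty\frac{p\,(\tanh x\,\sin2px-p\cos2px)}{\sqrt{1+p^2}\;{\rm arcsinh}\,p\;\sinh\pi p}\,dp . \tag{31}$$

Its slope at $x=0$ is negative, so the repulsion broadens the wall. The coefficients of the energy per carrier tend to those of

$$\frac{E_s}{\Delta_0}=\frac2\pi+\frac U{24t}+\left(\frac U{2t}\right)^2\left[-\frac1{18\pi}+\int_0^\infty\frac{p\sqrt{1+p^2}}{\sinh^2\pi p}\left(\frac{2\,{\rm arcsinh}\,p}9-\frac{\pi^2p^2}{288\,{\rm arcsinh}\,p}\right)dp\right]+\dots \tag{32}$$

The first-order term is $+\alpha/6$. It appears with the opposite sign in the kink energy of Ref. [5]. That expression contains the double-counting term $-\alpha/6$ but not the shift $+\alpha/3$ of the occupied levels.

It remains to prove (ii), for a chain or for an array of coupled chains. A subscript $a$ marks lattice quantities. We call a field *truncated* if it contains only harmonics with $|q|\le q_*=a^{-1/4}$. All estimates are uniform in the transverse momentum.

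Consider first the kernels (5). The set where $\varepsilon\varepsilon'\le0$ contains an interval of length $\gtrsim|q|$ adjacent to a zero of $\varepsilon$. On it the integrand of $\Gamma_{AF}$ is at least $1/4{\cal E}$. For $|q|\le1$ the constant in the numerator suffices. Thus $\Gamma_{AF}(q)\gtrsim\ln(2+|q|)$ in the whole Brillouin zone, uniformly in $a$.

For $|q|\le q_*$, split the integrals at a distance $a^{-1/2}$ from the zeros. The tails are $O(a(1+q^2))$. In the inner parts $\varepsilon$ and its slope have their linearized values with relative error $O(a^{1/2})$. So both kernels differ from the continuum ones by $O(a^{1/3})$.

To compare $R_a$ with $R$, divide the zone into two halves, each containing one zero of $\varepsilon$. This identifies a lattice fibre with a subspace of two continuum fibres. At a distance $p$ from a zero, $\varepsilon\mp vp=O(ap^2)$. The resolvents of $h_{AF}$ therefore differ by $O(a)$ on each of $O(1/a)$ states. The omitted continuum states contribute $\sum p^{-2}=O(a)$ to the squared norm. A truncated $W$ has the same matrix elements in both problems, except near the ends of the half zones, where the resolvents are $O(a)$. Hence

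$$\|Q_a-Q\oplus Q\|_2\lesssim a^{1/2}\|W\| . \tag{33}$$

It follows that $(1+Q_a)^{-1}$ is bounded at the truncation of the continuum solution. Equation (25) holds on the lattice too. So $\nabla R_a$ is bounded and analytic in a ball of fixed radius about that point, and $\mu$ lies in a gap throughout the ball. By Eqs. (25), (26), (33) and Cauchy's estimate, the restrictions of $R_a$ and $R$ to truncated fields differ by $O(a^{1/2}\ln a^{-1})$, together with two derivatives.

The higher harmonics are controlled by translation invariance. Put $\delta_sf=f(\cdot+s)-f$. The map $\nabla R$ is Lipschitz and commutes with translations, so $\|\delta_s\nabla R\|\lesssim\|\delta_sW\|$ for small $s$. In Eq. (27) the harmonics above a large fixed momentum carry the small factor $1/\Gamma_{AF}$ or $g$. Their contribution can be absorbed on the left, which gives $\|\delta_sW\|\lesssim s$ for the continuum solution.

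The same bound then holds for $\nabla R_a$ at the truncated solution, with $s\in a{\mathbb Z}$. Averaging over $s\lesssim1/q_*$ shows that in both functions the harmonics above $q_*$ have norm $O(1/q_*)$. Thus the truncated continuum solution satisfies the lattice form of Eq. (27) with an error $O(a^{1/4})$.

Now linearize the lattice equation at that point. The rows with $|q|>q_*$ are those of the identity, up to $O(g+1/\ln q_*)$. The block with both momenta below $q_*$ approaches the corresponding block of the invertible continuum operator, and the remaining block is bounded. The inverse is therefore bounded uniformly in $a$.

The contraction principle gives an exact lattice solution at a distance $O(a^{1/4})$. The argument applies equally to the grids $a{\mathbb Z}$ and $a({\mathbb Z}+\frac12)$. The same estimates compare the energies, with the loss of a factor $1/g$.

Finally, at each transverse momentum the number of states below $\mu$ per unit length is a multiple of $1/2\ell$. It is the $\mu$-derivative of the corresponding term of Eq. (2), so it is close to its continuum value and hence equal to it. Each wall thus carries exactly one particle per chain. Since $a$ is exponentially small in $t/U$, this proves (ii).

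To order $\eta^2$ the transverse average only replaces $v$ by its mean $\bar v$. Equations (28)–(32) therefore hold in two and three dimensions, with $2t\to2t\bar v$, up to corrections $O(\eta^4)$. Site-centred and bond-centred stripes have the same expansion. The charge interaction produces no energy difference between them at any order in $U/t$, in line with the exponentially small commensurability energy proposed in Ref. [5].

These results concern Hartree–Fock theory, and we have not shown that the solution is its absolute minimum. The constants $g_0$ and $\eta_0$ have not been estimated and depend on the interval of $\ell$. Equations (31) and (32) are limits of the expansion coefficients. The isotropic square lattice lies outside the range of the proof.

---

[1] S. A. Brazovskii, S. A. Gordyunin and N. N. Kirova, JETP Lett. **31**, 456 (1980); B. Horovitz, Phys. Rev. Lett. **46**, 742 (1981).

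[2] K. Machida and M. Fujita, Phys. Rev. B **30**, 5284 (1984).

[3] J. M. Tranquada *et al.*, Nature **375**, 561 (1995).

[4] J. Zaanen and O. Gunnarsson, Phys. Rev. B **40**, 7391 (1989); H. J. Schulz, Phys. Rev. Lett. **64**, 1445 (1990); J. Xu *et al.*, arXiv:1107.0976; R. Scholle *et al.*, arXiv:2303.15358.

[5] S. I. Matveenko and S. I. Mukhin, Phys. Rev. Lett. **84**, 6066 (2000), cond-mat/9912487.

[6] S. I. Mukhin and S. I. Matveenko, cond-mat/0311019; S. I. Matveenko, cond-mat/0306211 and arXiv:1111.4139.

[7] M. Thies, hep-th/0308164; G. Başar and G. V. Dunne, arXiv:0806.2659.

[8] V. Melin, Y. Sekiguchi, P. Wiegmann and K. Zarembo, arXiv:2404.07307; F. Benini, O. Mamroud, T. Reis and M. Serone, arXiv:2605.05307. For kink dynamics see also A. Klotzek and M. Thies, arXiv:1006.0324.

[9] V. Bach, E. H. Lieb and J. P. Solovej, cond-mat/9312044; V. Bach, E. H. Lieb and M. V. Travaglia, cond-mat/0506695; C. Charlier, E. Langmann and J. Lenells, arXiv:2512.20441.

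[10] D. J. Kaup, J. Math. Anal. Appl. **54**, 849 (1976); V. B. Matveev and M. A. Salle, *Darboux Transformations and Solitons* (Springer, 1991).

[11] I. E. Dzyaloshinskii and I. M. Krichever, Zh. Eksp. Teor. Fiz. **85**, 1771 (1983).

[12] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, 1969), Ch. VI.

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis* (Cambridge, 1927), Ch. XXIII.
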